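\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\FF}{\mathbb F}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title[Strongly closed subgroups]
{A short proof of the classification of strongly closed $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flores and Foote describing the
finite groups that have a strongly closed $p$-subgroup, $p$ an odd prime.
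\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a Sylow $p$-subgroup of a finite group $G$. A subgroup $A$ of $S$
is {\it strongly closed} if any element of $S$ that is $G$-conjugate to an
element of $A$ itself belongs to $A$. Each normal subgroup $N$ of $G$ supplies
an example, $S\cap N$, and the problem is to find the others. For $p=2$,
Glauberman's $Z^*$-Theorem \cite{Gla66} handles $|A|=2$, Goldschmidt
\cite{Gol74} handled abelian $A$, and Foote \cite{Foo97} gave the general
answer. For odd $p$, Gorenstein, Lyons and Solomon treated $|A|=p$ in
\cite[Proposition 7.8.2]{GLS3}, and Flores and Foote \cite{FF} obtained the
full classification. Our aim is to give a shorter proof of this last theorem.
Like the original, it depends on the Classification of the Finite Simple Groups.

The theorem has become a tool in the theory of fusion systems, where strongly
closed subgroups are the kernels of morphisms. It is used in \cite{HLL} to
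recognize exotic systems, and van Beek \cite{vB} has found exotic systems whose
strongly closed subgroups behave in ways it forbids for groups. The related
question of which simple groups have simple fusion systems was answered by
Aschbacher \cite[Chapter 16]{Asc11} and by Oliver and Ruiz \cite{OR}. We know
of no earlier proof of the whole theorem besides that in \cite{FF}.

\subsection{Statement of Results}\

From now on $p$ is odd. As in \cite{FF}, let $\cO_A(G)$ be the largest normal
subgroup $N$ of $G$ such that $A\cap N$ is a Sylow $p$-subgroup of $N$. It
contains $O_{p'}(G)$, and it contains $A$ exactly when $A$ is Sylow in
$\gp{A^G}$. If bars denote images modulo $\cO_A(G)$, then
$\cO_{\overline A}(\overline G)=1$.

\begin{theorem}[Flores--Foote]\label{main}
Let $A$ be a strongly closed $p$-subgroup of $G$ that is not Sylow in
$\gp{A^G}$, and put $\overline G=G/\cO_A(G)$. Then $\overline A\ne1$, and for
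some $r\ge 1$
$$
\gp{\overline A^{\overline G}}=(L_1\times\cdots\times L_r)(D\cdot A_F),
\qquad \overline A=(A_1\times\cdots\times A_r)\rtimes A_F .
$$
Here each $L_i$ is a simple group normalized by $D$ and $A_F$, and
$A_i=\overline A\cap L_i$ is homocyclic abelian. The group $A_F$ is abelian of
rank at most $r$, and none of its elements induces a nontrivial inner
automorphism on any $L_i$. The group $D$ is an $A_F$-invariant $p'$-group with
$D=[D,A_F]$. Either may be trivial. If $S_i$ is a Sylow $p$-subgroup of $L_i$
containing $A_i$, then one of the following holds:
\begin{enumerate}
\item[(i)] $L_i$ is of Lie type in characteristic $\ne p$, and $S_i$ is
homocyclic abelian, with the same rank as $A_i$ and larger exponent.
\item[(ii)] $L_i\cong U_3(p^n)$ and $A_i=Z(S_i)$ is elementary abelian of order
$p^n$; or $p=3$, $L_i\cong Re(3^n)$ with $n>1$ odd, and $A_i$ is $Z(S_i)$ or
$S_i'$, elementary abelian of order $3^n$ or $3^{2n}$.
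\item[(iii)] $p=3$, $L_i\cong G_2(q)$ with $3\nmid q$, and $|A_i|=3$.
\item[(iv)] $|A_i|=p$, and $L_i$ is $J_2$ $(p=3)$, one of $Co_2$, $Co_3$, $HS$,
$McL$ $(p=5)$, or $J_4$ $(p=11)$.
\item[(v)] $p=3$, $L_i\cong J_3$, and $A_i$ is $Z(S_i)$ or $S_i'$, elementary
abelian of order $9$ or $27$.
\end{enumerate}
In case {\rm(i)} the image of $D$ in $\Out(L_i)$ is a cyclic group of outer
diagonal automorphisms, and $A_F$ induces a cyclic group of field automorphisms
on $L_i$. In the other cases $D$ and $A_F$ centralize $L_i$.
\end{theorem}

We deduce this from the case of a simple group, which we prove with a small
addendum.

\begin{theorem}\label{simple}
Let $G$ be a nonabelian simple group, and let $A$ be strongly closed with
$1<A<S$. Then $(G,S,A)$ is one of the triples $(L_i,S_i,A_i)$ in
{\rm(i)--(v)}. Moreover $A\le\Phi(S)$, and $C_S(H)=1$ for every complement $H$
to $S$ in $N_G(S)$.
\end{theorem}

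The minimal configuration of \cite[Theorem 1.3]{FF} is then a consequence.

\begin{corollary}\label{minimal}
If $A$ in Theorem~\ref{main} is minimal among the nontrivial strongly closed
subgroups, then $A$ is elementary abelian, $D=A_F=1$, and $G$ is transitive on
the $L_i$.
\end{corollary}

The proof in \cite{FF} studies a minimal counterexample, and applies the
theorem inductively to subgroups chosen for each family and prime. Here three
direct arguments do nearly all of the work.

In cross characteristic, commutators with reflections carry $A$ from one coroot
to the next along the Dynkin diagram, until $A$ contains all elements of order
$p$. These elements generate a whole coroot subgroup of the toral part of $S$,
and a second pass along the diagram gives $A=S$. This treats the linear,
unitary and exceptional groups together, apart from $G_2(q)$ and four special
cases. In characteristic $p$, a single transfer argument treats all groups of
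rank at least two, with no exceptions for small fields. In most sporadic groups
$A$ would be normal in two different maximal subgroups. We make no use of the
list of simple groups with a strongly closed subgroup of order $p$, or of the
analysis of $N_G(A)$ in \cite[Section 2]{FF}, and we reduce to simple groups
once instead of twice. We do use the odd $Z^*$-Theorem and the known facts on
abelian Sylow subgroups, as does \cite{FF}.

Several ideas come from \cite{FF}: conjugating elements of order $p$ into a
torus (used there for the classical groups), the computation in $SL_3$ that
(\ref{coxeter}) generalizes, the use of Sylow overgroups in sporadic groups, the
argument for $Fi_{23}$, and the plan of the reduction, including the choice of
$A_F$ and $D$. The transfer argument is in the spirit of Goldschmidt
\cite{Gol75}.

Section~2 contains elementary lemmas and the facts we quote about simple
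groups. Section~3 proves Theorem~\ref{simple}, then Theorem~\ref{main} and its
corollary. Section~4 gives some examples.

\section{Preliminary Results}

Throughout, $A$ is strongly closed in the Sylow $p$-subgroup $S$ of $G$, and
$\cA$ is the union of the conjugates of $A$. Thus $\cA\cap S=A$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $P$ is a $p$-subgroup of $G$, then $\cA\cap P$ is a subgroup normalized
by $N_G(P)$. If $P$ is Sylow in $H\le G$, then $\cA\cap P$ is strongly closed
with respect to $H$.
\item Let $N\nor G$. Images and preimages under $S\to SN/N$ of strongly closed
subgroups are strongly closed. If $A\le N$, then $G=NN_G(A)$.
\item If $Q$ is a normal $p$-subgroup of $G$, then $A\cap Q\nor G$ and
$\gp{A^G}$ centralizes $Q/(A\cap Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), conjugate $P$ into $S$. In (2), preimages are clear. If $a\in A$ and
$a^g\in SN$, then $a^{gn}\in S$ for some $n\in N$, so $a^g\in AN$. The last
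claim is the Frattini argument, since $N_G(S\cap N)$ normalizes $A$ by (1).
Part (3) follows from (1) and $[Q,A]\le A\cap Q$.
\end{proof}

Call a group {\it rigid} if its only strongly closed $p$-subgroups are $1$ and
the Sylow subgroups. If $H\le G$ is rigid and $\cA\cap H\neq 1$, then $\cA$
contains every $p$-element of $H$. So $G$ is rigid if it has a rigid subgroup of
$p'$-index, and also if $G/O_{p'}(G)$ is rigid. Call a group {\it tight} if each
strongly closed $p$-subgroup is Sylow or normal. For example, a group with a
normal Sylow $p$-subgroup is tight.

\begin{lemma}\label{tight}
Let $K=O^{p'}(G)$, and let $Q$ be a normal $p$-subgroup of $G$ with $Q\le K'$.
If $AQ=S$, then $A=S$. In particular, if $G/Q$ is rigid, then $G$ is tight.
\end{lemma}

\begin{proof}
After factoring out $(A\cap Q)\Phi(Q)$ it suffices to show that $Q=1$. Now $Q$
is abelian and $S=A\times Q$, so $K=\gp{S^G}$ centralizes $Q$. By Gasch\"utz's
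Theorem $Q$ is a direct factor of $K$, and $Q\le K'$ forces $Q=1$. If $G/Q$ is
rigid and $A<S$, it follows that $A\le Q$, so $A\nor G$ by
Lemma~\ref{basic}(3).
\end{proof}

The next observation is immediate from the definition of strong closure.

\begin{lemma}\label{torus}
Suppose that $S=T\rtimes P$, where $P$ is generated by elements of order $p$,
and that every element of order $p$ in $G$ is conjugate into $T$. If $A\ne1$,
then $A\cap T\ne1$. If $\Omega_1(T)\le A$, then $P\le\Omega_1(S)\le A$.
\end{lemma}

We quote two general results; see \cite[7.8.1 and 7.8.3]{GLS3}, and also
\cite[12-1]{GL} and \cite{Art}.

\begin{proposition}\label{quoted}
\begin{enumerate}
\item If $G$ is nonabelian simple and $S\ne 1$ is abelian, then $S$ is
homocyclic and $N_G(S)$ acts irreducibly and nontrivially on $\Omega_1(S)$.
\item {\rm(Odd $Z^*$-Theorem)} An element of order $p$ in $G$ that commutes with
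none of its other conjugates is central modulo $O_{p'}(G)$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{centralize}
If $A$ normalizes $L\le G$, with $O_{p'}(L)=1$ and $A\cap L=1$, then $[A,L]=1$.
\end{corollary}

\begin{proof}
Work in $LA/C_A(L)$, where $\cA\cap L=1$. If $A$ is still nontrivial, take
$a\in A$ of order $p$. If $g\in L$ and $a^g$ commutes with $a$, then
$a^{-1}a^g\in\cA\cap L=1$ by Lemma~\ref{basic}(1). By the $Z^*$-Theorem $a$
centralizes $L$, a contradiction.
\end{proof}

The following description of Sylow subgroups is elementary for alternating
groups. For groups of Lie type see \cite[Sections 4.8 and 4.10]{GLS3} or
\cite[Section 10]{GL}. We write $SL_n^\eps$ and $E_6^\eps$ for the untwisted
($\eps=1$) and twisted ($\eps=-1$) groups.

\begin{proposition}\label{sylow}
Let $L$ be a simple group with nonabelian Sylow $p$-subgroups, either
alternating or of Lie type over $\FF_q$ with $p\nmid q$. Then one of the
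following holds.
\begin{enumerate}
\item[(a)] $L$ is alternating or classical, and is not $PSL_n^\eps(q)$ with
$p\mid q-\eps$.
\item[(b)] $L$ is $PSL_n^\eps(q)$, $E_6^\eps(q)$, $G_2(q)$, $F_4(q)$, $E_7(q)$
or $E_8(q)$, where $p\mid q-\eps$ and $p$ divides the order of the untwisted
Weyl group $W$.
\item[(c)] $p=3$ and $L$ is ${}^3D_4(q)$, ${}^2F_4(q)'$, or $E_6^\eps(q)$ with
$3\mid q+\eps$; or $p=5$ and $L=E_8(q)$ with $5\mid q^2+1$.
\end{enumerate}

In {\rm(a)}, let $I$ be the symmetric group, the general linear group, or the
full isometry group, as appropriate. Then $L=I'/Z(I')$, and $|I:I'|$ and
$|Z(I')|$ are prime to $p$. The group $I$ has a subgroup $J\wr\Sym(n)$ of
$p'$-index, with $n\ge p$, where $J$ has a cyclic Sylow $p$-subgroup $C$ and
$N_J(C)$ acts nontrivially on $\Omega_1(C)$. Every element of order $p$ in $I'$
is $I'$-conjugate into $C^n$.

Under the conditions of {\rm(b)}, even if $L$ is solvable or has abelian Sylow
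subgroups, the universal version of $L$ is the group $G$ of fixed points of a
Steinberg endomorphism $\sigma$ of a simply connected group $\bG$, and $\sigma$
acts as $t\mapsto t^{\eps q}$ on some maximal torus $\bT$. The group $N_G(\bT)$
induces $W$ on $\bT$ and acts on $T=O_p(\bT\cap G)$ as a faithful copy of $W$.
We may take $S=T\rtimes P$, where $P\le N_G(\bT)$ maps isomorphically onto a
Sylow $p$-subgroup of $W$.
\end{proposition}

In (a), $J$ is $\Sym(p)$, or the group of a smallest (nondegenerate) subspace
admitting an element of order $p$. The Sylow $p$-subgroups of $\Sym(n)$ and of
$W$ are direct products of iterated wreath products of groups of order $p$, so
they are generated by elements of order $p$.

\begin{proposition}\label{small}
Let $G$ and $p$ be as in {\rm(ii)}, {\rm(iv)} or {\rm(v)}. Then $N_G(S)$ acts
irreducibly and nontrivially on each factor of the upper central series of $S$.
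The proper nontrivial terms of this series are the subgroups listed for $A_i$ in
Theorem~\ref{main}, and they lie in $\Phi(S)$.
\end{proposition}

\begin{proof}
In (ii) this is the familiar action of a Cartan subgroup; see \cite{Wa} for the
Ree groups. In the sporadic cases, by \cite[Section 5.3]{GLS3}, $S$ is $p^{1+2}$
or, in $J_3$, $3^2.3^{1+2}$. Also $N_G(S)$ contains a cyclic group of order $8$
acting faithfully on $S/\Phi(S)\cong\FF_p^2$, and in $J_3$ on $Z(S)$ too. As $8$
divides neither $p-1$ nor $p+1$, such an action is irreducible with nontrivial
determinant. The determinant gives the action on the remaining factor.
\end{proof}

\section{The Proofs of the Main Theorems}

\subsection{The Proof of Theorem~\ref{simple}}\

We assume throughout that $A\neq1$. Standard facts about groups of Lie type are
taken from \cite[Chapter 2]{GLS3}, and those about sporadic groups from
\cite{Atlas}, \cite{Wi} and \cite[Section 5.3]{GLS3}.

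\begin{lemma}\label{easy}
Theorem~\ref{simple} holds if $S$ is abelian, and for the groups in {\rm(ii)},
{\rm(iv)} and {\rm(v)}. A simple group with elementary abelian Sylow
$p$-subgroups is rigid.
\end{lemma}

\begin{proof}
The subgroup $A$ is normal in $N_G(S)$. Suppose $S$ is abelian and $A$ has
exponent $p^k$. By Proposition~\ref{quoted}(1), $N_G(S)$ is irreducible on the
Frattini quotient of $\Omega_k(S)$, so $A=\Omega_k(S)$; also $C_S(H)=1$. If
$A<S$, then $A\le\Phi(S)$ and $S$ is not elementary abelian. Abelian Sylow
$p$-subgroups of alternating groups, sporadic groups and groups of Lie type in
characteristic $p$ are elementary, so (i) holds. In the other cases
Proposition~\ref{small} shows that $A$ is a term of the upper central series of
$S$ and that $C_S(H)=1$.
\end{proof}

\begin{lemma}\label{monomial}
The groups in Proposition~\ref{sylow}{\rm(a)} are rigid.
\end{lemma}

\begin{proof}
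Work in $G=I'$, with $T=C^n$ and $S=T\rtimes P$, where $P$ is Sylow in
$\Sym(n)$. The subgroup $N=(N_J(C)\wr\Sym(n))'$ of $G$ normalizes $T$. Its image
on $\Omega_1(T)=\FF_p^n$ contains $\Alt(n)$ and, for some $\lambda\ne1$, the
matrix $\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$ with its entries in
any order. Since $n\ge3$, the coordinate lines are pairwise nonisomorphic
modules for the group these matrices generate, and $\Alt(n)$ permutes them
transitively. So $N$ is irreducible on $\Omega_1(T)$, and hence on $T/\Phi(T)$.

By Lemma~\ref{torus} we get $\Omega_1(T)\le A$, and then $P\le A$. Thus
$A\cap T$ contains $[T,P]$, which is not contained in $\Phi(T)$. By
irreducibility $T\le A$, so $A=S$.
\end{proof}

\begin{lemma}\label{split}
Let $G$ be the universal version of a group satisfying the conditions of
Proposition~\ref{sylow}{\rm(b)}, not of type $G_2$. Then $A\le Z(G)$ or $A=S$.
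In particular $G/Z(G)$ is rigid.
\end{lemma}

\begin{proof}
Let $\mu$ be the group of roots of unity of order dividing $|q-\eps|_p$. Since
$\bG$ is simply connected, $T$ is the direct product of the groups
$\alpha^\vee(\mu)\cong\mu$, for $\alpha$ simple.

An element of order $p$ in $G$ is $\bG$-conjugate to an element of $\bT$, which
is fixed by $\sigma$ as $p\mid q-\eps$. Centralizers of semisimple elements of
$\bG$ are connected, so by the Lang--Steinberg Theorem the two elements are
conjugate in $G$. Thus Lemma~\ref{torus} applies.

Since $p$ divides $|W|$, the Dynkin diagram has a subdiagram of type
$\mathsf A_{p-1}$. Conjugating in $W$, we may assume that some $w\in P$ maps to
a Coxeter element of this subsystem. If $\gamma$ is one of its roots, then the
$w$-orbit of $\gamma^\vee$ has sum zero, so $(\gamma^\vee(\lambda)w)^p=1$ for
all $\lambda\in\mu$. Hence
\begin{equation}\label{coxeter}
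\gamma^\vee(\mu)\le\Omega_1(S).
\end{equation}
In type $\mathsf A_2$ the same computation shows that all elements of $S-T$ have
order $3$.

Assume $A\not\le Z(G)$. We claim that $A\cap T\not\le Z(G)$. Otherwise there is
$a\in A-T$, and $[T,a]\le Z(G)$. In type $\mathsf A_2$, $a$ has order $3$, so it
is conjugate to a noncentral element of $A\cap T$, a contradiction. In the other
types $O_p(W)=1$. But the elements of $W$ centralizing $T/(T\cap Z(G))$ also
centralize $T\cap Z(G)$, so they form a normal $p$-subgroup, and it contains the
image of $a$. This proves the claim.

For each root $\alpha$ put
$\Lambda_\alpha=\{\lambda\in\mu\mid\alpha^\vee(\lambda)\in A\}$. The subgroup
$A\cap T$ is $W$-invariant, and the reflection $s_\alpha$ satisfies
$t^{-1}t^{s_\alpha}=\alpha^\vee(\alpha(t))^{-1}$. Therefore
\begin{equation}\label{reflect}
\alpha(A\cap T)\le\Lambda_\alpha .
\end{equation}
If $\alpha$ and $\beta$ are not orthogonal, then
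$\beta(\alpha^\vee(\lambda))=\lambda^{c}$ with $c\in\{\pm1,\pm2\}$, so
(\ref{reflect}) gives $\Lambda_\alpha\le\Lambda_\beta$. As the root system is
irreducible, $\Lambda=\Lambda_\alpha$ is independent of $\alpha$.

By the claim some root is nontrivial on $A\cap T$, so $\Lambda\ne1$ and
$\Omega_1(T)\le A$. By Lemma~\ref{torus}, $P\le\Omega_1(S)\le A$. Now
(\ref{coxeter}) gives $\Lambda=\mu$, so $T\le A$ and $A=S$.
\end{proof}

\begin{corollary}\label{pgl}
Let $G=PGL_p^\eps(q)$ with $p\mid q-\eps$. Then $Z(S)\le PSL_p^\eps(q)$, and $A$
contains a Sylow $p$-subgroup of $PSL_p^\eps(q)$. In particular $|A|>p$.
\end{corollary}

\begin{proof}
We may take $S$ to be generated by diagonal matrices and a $p$-cycle. Its center
is generated by the image of $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$,
where $\zeta$ has order $p$, and this matrix has determinant $1$. So $A$ meets
the rigid group $PSL_p^\eps(q)$ nontrivially.
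\end{proof}

\begin{lemma}\label{defining}
A simple group of Lie type in characteristic $p$ and of $BN$-rank at least $2$
is rigid.
\end{lemma}

\begin{proof}
Let $G$ be the universal version, whose center is a $p'$-group, and let $B=SH$
be a Borel subgroup. For each node $i$ of the relative Dynkin diagram let $X_i$
be the root group, $K_i=\gp{X_i,X_{-i}}$, and $n_i\in K_i$ a representative of
the reflection. The corresponding minimal parabolic is $P_i=U_iK_iH$, where
$U_i=O_p(P_i)$ and $S=U_iX_i$. Also $H$ is generated by the groups $H\cap K_i$.
Let $\pi:S\to S/A\Phi(S)$ be the natural map.

Call $i$ {\it active} if $A\not\le U_i$. Some node is active, for otherwise all
the $P_i$ would normalize $A$, by Lemma~\ref{basic}(3). Let $i$ be active. The
group $K_i$ is of type $SL_2$ or $SU_3$ in odd characteristic, so it is the
normal closure of any nontrivial $p$-subgroup. Hence
$K_i\le U_i\gp{A^{P_i}}$, and Lemma~\ref{basic}(3) gives
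\begin{equation}\label{invariant}
\pi(u^k)=\pi(u)\qquad\text{for all } u\in U_i,\ k\in K_i .
\end{equation}
If $j$ is adjacent to $i$, then $X_j\le U_i$ and $X_j^{n_i}\le U_j$. So
$\pi(X_j)\le\pi(U_j)$, whence $S=AU_j$, and $j$ is active. The diagram is
connected and has at least two nodes, so (\ref{invariant}) and $S=AU_i$ hold for
every $i$. Since $H$ normalizes $A$, it follows that each $H\cap K_i$ preserves
$\pi$. Therefore $B$ preserves $\pi$.

Suppose that $u$ and $u^g$ lie in $S$. Write $g=bn_{i_1}\cdots n_{i_m}b'$ with
$b,b'\in B$ and the word reduced. Then $u^b$ lies in the product of those
positive root groups that stay positive under $n_{i_1}\cdots n_{i_m}$, and hence
under each initial segment of this word. So (\ref{invariant}) applies at each
step, and $\pi(u^g)=\pi(u)$. As $G$ is perfect, the Focal Subgroup Theorem shows
that $\pi$ is trivial. Thus $A=S$.
\end{proof}

\begin{lemma}\label{leftover}
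Theorem~\ref{simple} holds for $G_2(q)$ with $p=3\nmid q$, and the groups in
Proposition~\ref{sylow}{\rm(c)} are rigid.
\end{lemma}

\begin{proof}
Let $G=G_2(q)$ with $3\mid q-\eps$. It has a subgroup $SL_3^\eps(q)$ of
$3'$-index. If $A<S$, then by Lemma~\ref{split} $A$ is the center of that
subgroup, so $|A|=3$ and $A\le\Phi(S)$. Since $W$ is dihedral of order $12$, the
Frattini argument shows that $N_G(S)\cap N_G(\bT)$ covers $W$. A complement to
$S$ in this group contains an element inverting $T$ and one inverting $S/T$. So
$C_S(H)=1$.

If $3\mid q+\eps$, then $E_6^\eps(q)$ has the rigid subgroup $F_4(q)$ of
$3'$-index. Likewise ${}^2F_4(2)'$ has the rigid subgroup $L_3(3)$. For $q>2$,
${}^2F_4(q)$ contains both $SU_3(q)$ and $PGU_3(q)$ with $3'$-index \cite{Ma}. If
$5\mid q^2+1$, then $E_8(q)$ contains both $SU_5(q^2)$ and $PGU_5(q^2)$ with
$5'$-index \cite[Table 5.1]{LSS}. In these two cases, if $A<S$ then
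Lemma~\ref{split} gives $|A|=p$, while Corollary~\ref{pgl} gives $|A|>p$.

Finally let $G={}^3D_4(q)$ with $3\mid q-\eps$. We use two subgroups from
\cite{Kl} and \cite[Table 4.7.3A]{GLS3}. The first is $C=C_G(Z)$, where $Z$ is
the center of a long root subgroup $K\cong SL_3^\eps(q)$. We may take $S\le C$;
here $K\nor C$ and $C/ZO_{3'}(C)\cong PGL_3^\eps(q)$. The second is a subgroup
$PGL_3^\eps(q)$ whose Sylow $3$-subgroup $S_1$ has index $3$ in $S$. Put
$S_0=S\cap K$, which also has index $3$.

By Corollary~\ref{pgl}, $Z(S)\le S_0$, so $Z(S)=Z$ and $Z\le A\cap S_1$. The
corollary applied to the second subgroup gives $|A|>3$. As $A$ is arbitrary, $Z$
is not strongly closed. Applied to $C/ZO_{3'}(C)$, the corollary now gives
$S_0\le A$. The natural $8$-dimensional module for $G$ restricts to $K$ as
$3+\overline3+1+1$. So a generator of $Z$ has a fixed space of dimension $2$,
whereas other elements of order $3$ in $K$ have one of dimension $4$. If
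$A=S_0$, then $Z$ would be strongly closed. Hence $A=S$.
\end{proof}

\begin{lemma}\label{sporadic}
A sporadic group with nonabelian Sylow $p$-subgroups is rigid unless it appears
in {\rm(iv)} or {\rm(v)}.
\end{lemma}

\begin{proof}
Apart from $He$, $Fi_{23}$ and $Th$ with $p=3$, the groups to be considered are
those in Tables 3A and 3B, in Atlas notation (compare \cite[Table 1]{vB}). We
take them in order of size. Each inclusion in Table~3A exhibits a rigid subgroup
of $p'$-index.

\begin{center}
{\bf Table 3A}\\[4pt]
\begin{tabular}{cl}
$p$ & Subgroups of $p'$-index\\ \hline
3 & $M_{12}<M_{24}<J_4$,\quad $L_3(3)<Ru$,\quad $U_4(3)<McL<Co_2$,\\
  & $O_7(3)<Fi_{22}$,\quad $Fi_{23}<B$\\
5 & $G_2(5)<Ly$,\quad $HN<B$\\
7 & $L_3(7)<O'N$,\quad $He<Fi_{24}'$
\end{tabular}
\end{center}

Each row of Table~3B gives two nonconjugate maximal subgroups of $p'$-index,
which we choose to contain $S$. It suffices to see that both are tight, since
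then any $A<S$ would be normal in both, and so in $G$.

\begin{center}
{\bf Table 3B}\\[4pt]
\begin{tabular}{clll}
$p$ & $G$ & \multicolumn{2}{l}{Tight maximal subgroups}\\ \hline
3 & $M_{12}$ & $3^2{:}2S_4$ & $3^2{:}2S_4$\\
  & $Co_3$ & $3^5{:}(2\times M_{11})$ & $3^{1+4}{:}4S_6$\\
  & $Co_1$ & $3^6{:}2M_{12}$ & $3^{1+4}{:}Sp_4(3){:}2$\\
  & $Suz$ & $3^5{:}M_{11}$ & $3.U_4(3).2$\\
  & $Ly$ & $3^5{:}(2\times M_{11})$ & $3.McL{:}2$\\
  & $HN$ & $3^4{:}2(A_4\times A_4).4$ & $3^{1+4}{:}4A_5$\\
  & $Fi_{24}'$ & $3^7.O_7(3)$ & $3^{1+10}{:}U_5(2){:}2$\\
  & $M$ & $3^8.O_8^-(3).2$ & $3^{1+12}.2Suz.2$\\
5 & $Ru$ & $5^2{:}4S_5$ & $N_G(S)$\\
  & $Th$ & $5^2{:}GL_2(5)$ & $N_G(S)$\\
  & $Co_1$ & $5^3{:}(4\times A_5).2$ & $5^{1+2}{:}GL_2(5)$\\
  & $HN$ & $5^{2+1+2}.4A_5$ & $5^{1+4}{:}2^{1+4}.5.4$\\
  & $M$ & $5^{3+3}.(2\times L_3(5))$ & $5^{1+6}{:}2J_2{:}4$\\
7 & $He$ & $7^2{:}2L_2(7)$ & $N_G(S)$\\
  & $M$ & $7^{2+1+2}{:}GL_2(7)$ & $7^{1+4}{:}(3\times2S_7)$\\
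13 & $M$ & $13^2{:}4L_2(13).2$ & $N_G(S)$
\end{tabular}
\end{center}

Let $H\ne N_G(S)$ be an entry, and put $Q=O_p(H)$ and $K=O^{p'}(H)$. Either $K$
is quasisimple, or $K$ has no trivial composition factor on $Q/\Phi(Q)$. (For
$Q=p^{2+1+2}$ this quotient is the natural $SL_2(p)$-module; see
\cite[Section 3]{PS}.) Thus $Q\le K'$. Also $H/Q$ is rigid. Indeed, with one
exception, its Sylow $p$-subgroup has order $p$, or it is a simple group already
known to be rigid, extended above and below by $p'$-groups. The exception is
$2(A_4\times A_4).4$, where the cyclic group of order $4$ acts faithfully, hence
irreducibly, on the Sylow subgroup $3^2$. So $H$ is tight by Lemma~\ref{tight}.

Now let $p=3$. In $He$ the subgroup $3.S_7$ has $3'$-index and is tight by
Lemma~\ref{tight}, so $A<S$ implies $|A|=3$. This contradicts
Corollary~\ref{pgl}, since $2^2.PGL_3(4)$ also has $3'$-index.

In $Fi_{23}$ we may take $S\le H=H_0{:}S_3$, where $H_0=O_8^+(3)$ is rigid and
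$C_H(H_0)=1$. By Corollary~\ref{centralize}, $S\cap H_0\le A$. The group $H$ is
generated by $3$-transpositions, and it contains noncommuting pairs of them with
product in $H_0$ and with product outside $H_0$. All such products are conjugate
in $G$. So $A\not\le H_0$, and $A=S$.

In $Th$ the subgroup $3^2.[3^7].GL_2(3)$ shows that a four-group $V$ normalizes
$S$, and hence $A$. By coprime action $A=\gp{C_A(v)\mid v\in V^\#}$, so $\cA$
meets an involution centralizer nontrivially. There is one class of involutions,
and the centralizer $2^{1+8}.A_9$ is rigid. So $\cA$ contains every $3$-element
that commutes with an involution, and $S=\gp{C_S(v)\mid v\in V^\#}\le A$.
\end{proof}

The groups of $BN$-rank $1$ in characteristic $p$ are $L_2(p^n)$, $U_3(p^n)$ and
$Re(3^n)$, and they fall under Lemma~\ref{easy}. By the Classification and
Proposition~\ref{sylow}, the lemmas above cover every simple group. This proves
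Theorem~\ref{simple}. \qed

\subsection{The Proof of Theorem~\ref{main}}\

Since $A\not\le\cO_A(G)$, we may pass to $\overline G$ and assume $A\ne1$ and
$\cO_A(G)=1$. Let $G_0=\gp{A^G}$. As $G=G_0N_G(A)$, we have $G_0=\gp{A^{G_0}}$,
and $\cO_A(G_0)$ is normal in $G$, hence trivial. So we may assume $G=G_0$.
Now $O_{p'}(G)=1$, and by Lemma~\ref{basic}(3), $A\cap O_p(G)=1$ and
$O_p(G)=Z(G)$. Since $A$ is not central, $G$ has components.

\medskip\noindent{\bf The components.}
Let $L$ be a component and $S_L=S\cap L$. If $S_L\le A$, then $\cA$ contains the
$p$-elements of all conjugates of $L$, so $\gp{L^G}\le\cO_A(G)$. Hence
$S_L\not\le A$.

Suppose $L^a\ne L$ for some $a\in A$. Take $s\in S_L$ and $g\in L$ with
$s^g\in S_L$. Then $A$ contains $s^{-1}s^a$ and its conjugate $(s^g)^{-1}s^a$,
so it contains $(s^g)^{-1}s$. The Focal Subgroup Theorem gives $S_L\le A$, a
contradiction. So $A$ normalizes $L$, and $L\nor G$. As $L$ is not central,
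Corollary~\ref{centralize} gives $A\cap L\ne1$. Also $A\cap Z(L)=1$, and
$(A\cap L)Z(L)<S_L$ by Lemma~\ref{tight}. Thus Theorem~\ref{simple} applies to
$\widetilde L=L/Z(L)$.

In case (i), $\widetilde L$ is not $PSL_n^\eps(q)$ with $p\mid(n,q-\eps)$, nor
$E_6^\eps(q)$ with $p=3\mid q-\eps$, since these are rigid. Nor is it $D_4(q)$
or ${}^3D_4(q)$ with $p=3$, since their Sylow subgroups are nonabelian. So
\cite[Theorem 2.5.12, Sections 5.3 and 6.1]{GLS3} give the following in all five
cases.
\begin{enumerate}
\item[(A)] The $p$-elements of $\Out(\widetilde L)$ lie in a subgroup
$O\rtimes\Psi$. Here $O$ is the outer diagonal group, of order prime to $p$, and
$\Psi$ is a cyclic $p$-group of field automorphisms. Either $O$ is cyclic or
$[O,\Psi]=1$. For sporadic groups $O=\Psi=1$.
\item[(B)] The Schur multiplier of $\widetilde L$ has order prime to $p$, unless
$\widetilde L\cong J_3$.
\end{enumerate}
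Suppose $L\cong 3.J_3$. Some $x\in A\cap L$ maps to a nontrivial central element
of $S_L/Z(L)$, that is, into the class $3B$. The preimage of this class in
$3.J_3$ is a single class \cite{Atlas}, so $xZ(L)\subseteq A$, a contradiction.
(Section~\ref{cover} gives a proof without the character table.) Thus $L$ is
simple.

Let $N=L_1\times\cdots\times L_r$ be the product of the components. Put
$S_i=S\cap L_i$, $A_i=A\cap L_i$ and $S^*=S\cap N$. Then $C_G(N)=Z(G)$, so $A$
acts faithfully on $N$. By Theorem~\ref{simple}, each $(L_i,S_i,A_i)$ is as in
(i)--(v), and
\begin{equation}\label{frattini}
[S_i,A]\le A_i\le\Phi(S_i).
\end{equation}

\medskip\noindent{\bf The subgroup $A_F$.}
Let $H$ be a complement to $S^*$ in $N_N(S^*)\cap N_G(A)$. Embed it in a
complement $H^*=H_1\times\cdots\times H_r$ to $S^*$ in $N_N(S^*)$. Apply
Lemma~\ref{basic}(2) to the group $N_N(S^*)A$ and to the kernel of its action on
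$S^*/\Phi(S^*)$, which contains $A$ by (\ref{frattini}). We find that $H$ and
$H^*$ induce the same group on $S^*/\Phi(S^*)$, hence on $S^*$. By
Theorem~\ref{simple},
$$C_{S^*}(H)=C_{S^*}(H^*)=1.$$
So $A\cap N=[A\cap N,H^*]$, and since $[A\cap N,H_i]\le A_i$ we get
$A\cap N=A_1\times\cdots\times A_r$. Put $A_F=C_A(H)$. As $[A,H]\le A\cap N$,
coprime action gives $A=(A\cap N)\rtimes A_F$.

If an element of $A_F$ acts on $L_i$ as an element $s\in L_i$, then
$s\in C_{S_i}(H)=1$. So $A_F/C_{A_F}(L_i)$ embeds in $\Out(L_i)$, and it is
cyclic by (A). Since $A_F$ is faithful on $N$, it is abelian of rank at most $r$.

Suppose $A_F/C_{A_F}(L_i)$ has order $m>1$. Write the inner-diagonal group of
$L_i$ as the group of fixed points of $\sigma$ on an adjoint group. The subgroup
of order $m$ in $\Psi$ is generated by a Steinberg endomorphism $\tau$ with
$\tau^m=\sigma$. By (A), some generator of $A_F/C_{A_F}(L_i)$ acts as $g\tau$
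with $g$ inner-diagonal, and $g\,\tau(g)\cdots\tau^{m-1}(g)=1$ since its order
is $m$. By the Lang--Steinberg Theorem $g=h^{-1}\tau(h)$ for some $h$. The
product telescopes to give $\sigma(h)=h$. So $g\tau=h^{-1}\tau h$ is a field
automorphism.

This happens only in case (i). In (ii), $S_i/\Phi(S_i)$ is a one-dimensional
space over a finite field, and the automorphism acts on it semilinearly but not
linearly, contrary to (\ref{frattini}). In (iii), an element $a\in A_F$ inducing
a field automorphism of order $3$ has
$$|S_i:C_{S_i}(a)|\ge|G_2(q):G_2(q^{1/3})|_3=9,$$
whereas (\ref{frattini}) bounds this index by $|A_i|=3$. In (iv) and (v),
$\Psi=1$.

\medskip\noindent{\bf The subgroup $D$.}
The group $G/NZ(G)$ is generated by $p$-elements and embeds in
$\prod_i\Out(L_i)$. By (A) it has a normal $p$-complement. Therefore $G/N$ has a
normal $p$-complement $K/N$. Since $G=\gp{A^G}$ and $A\nor S$, we have $G=KA$
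and $K/N=[K/N,A]$.

In $N_K(S^*)$ the centralizer of $S^*/\Phi(S^*)$ has the form $S^*\times D_0$,
where $D_0$ is an $A$-invariant $p'$-group. By (\ref{frattini}) it contains
$[N_K(S^*),A]$. As $K=NN_K(S^*)$, it follows that $K=ND_0$. Put $D=[D_0,A_F]$.
Then $D=[D,A_F]$ and $K=ND$, so $G=NDA_F$.

Finally, $D=[D,A_F]$ centralizes each $L_i$ that $A_F$ centralizes. By (A), the
image of $D$ in $\Out(L_i)$ lies in $O$, and it is trivial if $[O,\Psi]=1$. So
this image is cyclic. This completes the proof of Theorem~\ref{main}. \qed

\subsection{The Proof of Corollary~\ref{minimal}}\

By minimality $A\cap\cO_A(G)=1$. So $A\cong\overline A$, and $\overline A$ is
minimal by Lemma~\ref{basic}(2). Let $M$ be the product of one $G$-orbit of the
$L_i$. Then $\overline A\cap M$ is abelian and strongly closed, and hence so is
$\Omega_1(\overline A\cap M)$. This last subgroup must be $\overline A$, and all
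the assertions follow. \qed

\section{Examples}

The factor $A_F$ already appears in $G=P\Gamma L_2(8)$ with $p=3$. Here $S$ is
nonabelian of order $27$ and exponent $9$, and $A=\Omega_1(S)$ is strongly closed
of order $9$. We have $L_1=L_2(8)$, $|A_1|=|A_F|=3$ and $D=1$.

\subsection{The triple bond}\

The proof of Lemma~\ref{split} shows where case (iii) comes from. In type $G_2$,
if $\alpha$ is short and $\beta$ is long, then
$\beta(\alpha^\vee(\lambda))=\lambda^c$ with $c\in\{0,\pm3\}$. So for $\omega$
of order $3$ every long root is trivial on $\alpha^\vee(\omega)$, and
(\ref{reflect}) cannot cross the bond. This element generates the center of
$SL_3^\eps(q)$, which is the subgroup $A_i$ in (iii).

\subsection{The triple cover of $J_3$}\label{cover}\

Let $G=3.J_3$, $p=3$ and $Z=Z(G)$. We show directly that $A\ne1$ implies
$Z\le A$. Otherwise put $R=S/A$, and regard $Z$ as a subgroup of $R$. By
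Lemmas~\ref{tight} and \ref{easy}, $R/Z$ is $3^{1+2}$ or $3^2$. By transfer
$Z\le R'$, so $|R/R'|=9$ and $|R'|\le9$. An element $h$ of order $8$ in $N_G(S)$
acts irreducibly on $R/R'$ with determinant $-1$. So $R'/[R',R]$ has order $3$
and is inverted by $h$. The next lower central factor has order at most $3$ and
is a quotient of an irreducible module of order $9$, so it is trivial. Thus $h$
inverts $R'=Z$, which is absurd.

This replaces the argument in the proof of \cite[Lemma 3.1]{FF}, according to
which the preimage of $Z(S/Z)$ is nonabelian. That preimage lies in $S'$ and in
the second center of $S$, so it is in fact abelian.

\end{document}
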